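# A short proof of Yao's theorem on the homogeneous complex Monge–Ampère equation over ALE Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an ALE Kähler manifold and $D$ the unit disc. Yao proved that the homogeneous complex Monge–Ampère equation on $X\times D$, with decaying Kähler potentials as boundary data, has a unique bounded solution. This solution is globally $C^{1,1}$, is smooth near infinity, and decays there at the same rate as the data. We give a short proof. One contraction mapping in $H^1(S^1)$ replaces the BMO estimates and the Nash–Moser iteration, and existence is reduced to a compact Dirichlet problem.

## 1. Introduction

Let $(X,J,g,\omega)$ be a Kähler manifold of complex dimension $n$. Assume that the complement of a compact set is identified with $(\mathbb C^n\setminus\text{ball})/\Gamma$, where $\Gamma\subset U(n)$ is finite and acts freely on the sphere. Assume also that
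$$|\nabla^k(g-g_0)|=O(r^{-\mu-k})\qquad(k\ge0)$$
for some $\mu>0$. Here $g_0$, $\nabla$ and $r$ are the Euclidean metric, connection and radius on the end. We extend them smoothly to $X$, with $r\ge1$.

Let $\tau$ be the coordinate on $D$, with $\tau=e^{i\theta}$ on $\partial D$. Let $\Omega$ be the pullback of $\omega$ to $X\times\mathbb C$, and put
$$N=n+1,\qquad \Omega_u=\Omega+i\partial\bar\partial u,\qquad \Theta=\Omega+i\,d\tau\wedge d\bar\tau .$$

Fix $\gamma\ge0$ and a real function $\Psi\in C^\infty(X\times\partial D)$ with
$$|\nabla^k\partial_\theta^m\Psi|\le A_{k,m}\,r^{-\gamma-k}\qquad(k,m\ge0).\tag{1}$$
A *solution over an open set* $W\subset X$ is a bounded $\Omega$-plurisubharmonic ($\Omega$-psh) function $u$ on $W\times D$ that satisfies $\Omega_u^N=0$ in the Bedford–Taylor sense and tends to $\Psi$ at every point of $W\times\partial D$.

**Theorem.** *Suppose that $\omega+i\partial\bar\partial\Psi(\cdot,\tau)\ge0$ for all $\tau\in\partial D$.*

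**(a)** *There is a unique solution $\Phi$ over $X$. It is continuous on $X\times\overline D$.*

**(b)** *There is $l$ such that $\Phi$ is smooth on $\{r>l\}\times\overline D$ and satisfies there*
$$|\nabla^k\mathrm D^m\Phi|\le C_{k,m}\,r^{-\gamma-k}\qquad\text{for all }k,m\ge0,\tag{2}$$
*where $\mathrm D$ denotes derivatives in the disc. In particular, on this set*
$$(1-Cr^{-\gamma-2})\,\omega\le\omega+i\partial\bar\partial\Phi(\cdot,\tau)\le(1+Cr^{-\gamma-2})\,\omega .$$

**(c)** *If $\omega+i\partial\bar\partial\Psi(\cdot,\tau)>0$ for all $\tau\in\partial D$, then $\|\Phi\|_{C^{1,1}(X\times\overline D,\Theta)}\le C$.*

*Each constant depends only on the geometry, on $\gamma$, on its indices and on finitely many of the bounds in (1). The constant in (c) also depends on a number $c>0$ with $\omega+i\partial\bar\partial\Psi(\cdot,\tau)\ge c\,\omega$.*

In case (c), such a $c$ exists by (1) and compactness.

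This is the main theorem of Yao [Y2]. Two points in the formulation there need correcting. The space of Kähler potentials is printed with "$\ge0$", although the $C^{1,1}$ proof uses strict positivity. Also, the introduction says that the $C^{1,1}$ bound depends on $\Psi$ only through $\|\Psi\|_{C^{1,1}}$, although the proof uses higher norms. Section 7 shows that (c) is false under either literal reading.

### Previous work

For compact $X$, the $C^{1,1}$ theory is due to Chen [Ch] and Chu–Tosatti–Weinkove [CTW]. The description of smooth solutions by holomorphic discs is due to Semmes [S] and Donaldson [Do]; see also Chen–Feldman–Hu [CFH]. Yao extended the $C^{1,1}$ estimates to ALE manifolds, over an annulus in [Y1] and over the disc in [Y2].

The proof of (b) in [Y2] constructs whole families of discs in Hölder spaces on the product of the parameter space and the disc. The fibrewise Hilbert transform is unbounded on these spaces, which leads to BMO estimates and a Nash–Moser–Zehnder iteration. The local families are then shown to be unique, patched together, and used to build a global subsolution, which is compared with a Perron envelope.

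The most recent treatment I know, [Y3], extends this method to other geometries and uses the same machinery. Its smallness threshold depends on the number of derivatives to be estimated.

### What is new

The contribution is the proof, which differs in three ways.

1. **One disc at a time.** Each disc is the fixed point of a contraction in $H^1(S^1)$. Its centre, a rotation angle and the amplitude of the data are finite-dimensional parameters. Smooth dependence on these three gives, respectively, spatial regularity, regularity up to $\partial D$, and the sharp decay rate. One $C^3$ smallness condition serves for all orders.
2. **Local comparison.** Each disc is compared with the weak solution inside one coordinate ball. No patching, Perron envelope or global subsolution is needed. We never have to check that the discs produce a solution of the equation.
3. **A compact problem for existence.** We close off $X\times D$ by a cap and put Monge–Ampère mass in the cap. Published estimates on compact manifolds then apply, so no noncompact continuity method or regularization theory is needed.

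Several ingredients are borrowed. The disc equation is that of Semmes and Donaldson, written as a fixed-point equation in the manner of Bishop [Bi]. The pluriharmonic barriers and the rescaled charts come from [Y2]; such barriers are in the spirit of Lempert [L]. Gaining regularity from a symmetry parameter is a device used by Angenent [A]. The boundary barrier in Section 5 is that of Caffarelli–Kohn–Nirenberg–Spruck [CKNS] and Guan [G]. No result of [Y1, Y2, Y3] is used.

## 2. Standard tools

Besides linear elliptic regularity and the implicit function theorem, we use the following published results.

**(T1) Bedford–Taylor [BT1, BT2].** On bounded $\Omega$-psh functions, $u\mapsto\Omega_u^N$ is continuous under uniform limits. Moreover, $\Omega_{\max(u,v)}^N=\Omega_v^N$ on $\{u<v\}$.

**(T2) Hörmander's estimate** [De, Ch. VIII, §6]. Let $(Y,\omega)$ be a Stein Kähler manifold and $\phi$ a smooth function with $i\partial\bar\partial\phi+\operatorname{Ric}\omega\ge\frac12\omega$. Every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(e^{-\phi})$ equals $\bar\partial v$ for some $v$ with $\int|v|^2e^{-\phi}\le C\int|\alpha|^2e^{-\phi}$, where $C$ is absolute.

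**(T3) The compact Dirichlet problem.** Let $(M,\Theta)$ be a compact Kähler manifold of dimension $N\ge 2$ with smooth boundary, and let $\nu>0$ be smooth. Consider
$$(\Theta+i\partial\bar\partial u)^N=\nu^N\Theta^N,\qquad \Theta+i\partial\bar\partial u>0 .$$

- If $\underline u$ is smooth, $\Theta+i\partial\bar\partial\underline u>0$ and $(\Theta+i\partial\bar\partial\underline u)^N\ge\nu^N\Theta^N$, then there is a smooth solution with $u=\underline u$ on $\partial M$ [GL, Theorem 1.1].
- $\sup_M|du|$ is bounded in terms of $(M,\Theta)$, $\|\nu\|_{C^1}$, $\sup_M|u|$ and $\sup_{\partial M}|du|$ [GL, Proposition 3.1].
- $\|u\|_{C^2(M)}$ is bounded in terms of $(M,\Theta)$, $\|\nu\|_{C^2}$, $\|u\|_{C^1(M)}$ and $\sup_{\partial M}|\nabla^2u|$ [Chu, Theorem 1.1 and the paragraph before Theorem 1.5].

Neither bound depends on $\inf\nu$.

We also use that harmonic extension is bounded from $C^{k+1}(\partial D)$ to $C^k(\overline D)$, as one sees from Fourier series. It commutes with differentiation in parameters.

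**Lemma 1 (comparison).**

(i) *Let $G\Subset X\times\mathbb C$ be open, and let $u,v$ be bounded and $\Omega$-psh on $G$. If $\Omega_u^N=0$ and $\liminf(u-v)\ge0$ at $\partial G$, then $v\le u$.*

(ii) *Solutions $\Phi,\Phi'$ over $X$ with data $\Psi,\Psi'$ satisfy $\sup|\Phi-\Phi'|\le\sup|\Psi-\Psi'|$.*

*Proof.* (i) This is the usual argument. For $0<t<1$ put $v_t=(1-t)v+t(|\tau|^2-C)$, with $C$ so large that $v_t\le v-t$. Then $\max(u,v_t)=u$ off a compact subset of $G$, so by Stokes' theorem $\max(u,v_t)$ has zero Monge–Ampère mass. Since $\Omega_{v_t}^N\ge t^N\Theta^N$, (T1) shows that $v_t\le u$ almost everywhere, hence everywhere. Let $t\to0$.

(ii) Choose $a>0$ such that $-a\log r$ is $\omega$-psh. Apply (i) on $\{r<R\}\times D$, for large $R$, to $u=\Phi$ and
$$v=(1-t)\Phi'-t\,(a\log r+\sup|\Psi'|)-\sup|\Psi-\Psi'| .$$
Let $R\to\infty$ and then $t\to0$. Finally exchange $\Phi$ and $\Phi'$. ∎

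For $X=\mathbb C^n$, part (i) is the ordinary comparison principle for psh functions.

## 3. The local lemma

Let $B_\rho\subset\mathbb C^n$ be the ball of radius $\rho$ about $0$.

**Lemma 2.** *There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $p\in C^\infty(\overline B_2)$ and $b\in C^\infty(\overline B_2\times\partial D)$ be real, with $C^3$ norms at most $\varepsilon_0$, and let $0\le s\le1$. Let $u$ be a bounded psh function on $B_2\times D$ with*
$$(i\partial\bar\partial u)^N=0,\qquad u\ge|z|^2-\tfrac1{16},\qquad u\to|z|^2+p+sb\ \text{ at }B_2\times\partial D .$$
*Then on $B_{1/4}\times\overline D$ the function $u$ is determined by $(p,b,s)$, is smooth, and satisfies*
$$\big\|u-|z|^2-p\big\|_{C^k(B_{1/4}\times\overline D)}\le C_k\,s\qquad(k\ge0).$$
*The constant $C_k$ depends only on $n$, $k$ and bounds for the $C^{k+4}$ norms of $p$ and $b$.*

*Proof.* Multiply $p$ and $b$ by a fixed cutoff that equals $1$ on $\overline B_1$ and is supported in $B_2$. Put
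$$q=p+sb,\qquad F=|z|^2+q\qquad\text{on }\mathbb C^n\times\partial D,$$
and regard $s$ as a further variable. Then $\|q\|_{C^3}\le C\varepsilon_0$. For small $\varepsilon_0$ we have $|q|\le\frac1{16}$, and the real Hessian of $F$ in $z$ is at least the identity.

**Step 1: the discs.** Let $H=H^1(\mathbb R/2\pi\mathbb Z,\mathbb C^n)$, and let $\Pi$ be the orthogonal projection onto the Fourier modes $e^{ij\theta}$ with $j\ge1$. For $w\in\mathbb C^n$ and $t\in\mathbb R$, consider the equation
$$f=T(f;w,t,s):=-\Pi\big[\,q_{\bar z}\big(w+f(\theta),e^{i(\theta+t)},s\big)\big],\qquad f\in H.\tag{3}$$

The space $H^1$ of the circle is a Banach algebra. By the chain rule, any smooth function $a$ satisfies
$$\|a(w+f(\theta),e^{i(\theta+t)},s)\|_{H^1}\le C\|a\|_{C^1}\qquad\text{when }\|f\|_H\le2 .$$
Apply this to the derivatives of $q$ and use Taylor's formula. It follows that $T$ is a smooth map of $(f,w,t,s)$ for $\|f\|_H<2$, and that its derivatives of order at most $m$ are bounded by $C_m\|q\|_{C^{m+2}}$.

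In particular, $T$ and its first derivatives are $O(\varepsilon_0)$. For small $\varepsilon_0$, $T$ is therefore a $\frac12$-contraction of the closed unit ball of $H$. Its fixed point $f_{w,t,s}$ is smooth in $(w,t,s)$ by the implicit function theorem.

Differentiate (3) repeatedly, using $\|(I-D_fT)^{-1}\|\le2$. This bounds the parameter derivatives of $f_{w,t,s}$ of order $m$ in terms of $\|q\|_{C^{m+2}}$. Those of order $0$ and $1$ are $O(\varepsilon_0)$.

Rotations commute with $\Pi$, so uniqueness of the fixed point gives $f_{w,t,s}(\theta)=f_{w,0,s}(\theta+t)$. Hence
$$f(w,e^{it},s):=f_{w,0,s}(t)=f_{w,t,s}(0).$$
Evaluation at $0$ is a bounded linear map on $H$. Thus $f(w,e^{it},s)$ is *jointly smooth in all its variables*, with the bounds just obtained.

The function $f$ has only positive modes, so it extends holomorphically in $\tau$ to $D$, smoothly up to the boundary. By the maximum principle, for small $\varepsilon_0$,
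$$|f|\le\tfrac1{12},\qquad|D_wf|\le\tfrac1{12}\qquad\text{for all }w\in\mathbb C^n,\ \tau\in\overline D.\tag{4}$$
This is the last condition on $\varepsilon_0$.

Suppressing $s$, put $z_w(\tau)=w+f(w,\tau,s)$. Since $F_{\bar z}=z+q_{\bar z}$, equation (3) says that $F_{\bar z}(z_w(\tau),\tau)$ has no positive modes on $\partial D$. Its complex conjugate
$$\xi_w(\tau)=F_z(z_w(\tau),\tau)$$
therefore extends holomorphically to $D$.

**Step 2: $u$ is harmonic on the discs.** Let $v_w$ be the harmonic extension of $F(z_w(\tau),\tau)$ from $\partial D$, and put
$$L_w(z,\tau)=v_w(\tau)+2\operatorname{Re}\sum_j\xi_{w,j}(\tau)\big(z_j-z_{w,j}(\tau)\big).$$
This function is pluriharmonic. For $|\tau|=1$ it is the tangent plane of $F(\cdot,\tau)$ at $z_w(\tau)$, so
$$L_w\le F-\tfrac12|z-z_w(\tau)|^2\qquad\text{on }\mathbb C^n\times\partial D.\tag{5}$$

Let $|w|\le\frac13$, so that $|z_w|\le\frac12$. For $|z|=1$, (5) gives
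$$L_w(z,\tau)\le1+\tfrac1{16}-\tfrac18=|z|^2-\tfrac1{16}$$
for $\tau\in\partial D$, hence for all $\tau\in D$ by the maximum principle. Together with (5), this shows that $\liminf(u-L_w)\ge0$ on the whole boundary of $B_1\times D$. By Lemma 1(i), $L_w\le u$ in $B_1\times D$. In particular, $v_w(\tau)\le u(z_w(\tau),\tau)$.

Conversely, $u(z_w(\tau),\tau)$ is subharmonic and has the same boundary values as $v_w$. Therefore
$$u(z_w(\tau),\tau)=v_w(\tau)\qquad(|w|\le\tfrac13,\ \tau\in\overline D).\tag{6}$$

**Step 3: the estimate.** By (4), $w\mapsto z_w(\tau)$ is a diffeomorphism of $\mathbb C^n$ whose differential is within $\frac1{12}$ of the identity. Its inverse $w(z,\tau,s)$ is smooth, and $|w|\le\frac13$ when $|z|\le\frac14$. By (6), on $B_{1/4}\times\overline D$ the function $u$ equals
$$V(z,\tau,s):=v_{w(z,\tau,s)}(\tau).$$

The function $V$ was constructed from $p$ and $b$ alone, for all $s\in[0,1]$. By Step 1 and the chain rule, its $C^{k+1}$ norm on $B_{1/4}\times\overline D\times[0,1]$ is bounded in terms of $\|q\|_{C^{k+4}}$.

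When $s=0$, $q$ is independent of $\tau$. The fixed point is then $f=0$, so $V(z,\tau,0)=|z|^2+p(z)$. Integrating $\partial_sV$ from $0$ to $s$ gives the estimate. ∎

## 4. Solutions on the end

**Proposition 3.** *For each $K$ there is $l$ with the following property. Let $r(x)\ge l$, and let $U$ be a solution over $\{r(x)/2<r<2r(x)\}$ with $|U|\le K$. Then $U$ is smooth near $\{x\}\times\overline D$ and satisfies (2) on $\{x\}\times\overline D$, with constants independent of $x$ and $U$. Any two such solutions agree on $\{x\}\times\overline D$.*

*Proof.* Work on the cover $\mathbb C^n\setminus\text{ball}$ of the end, and put $\lambda=r(x)/24$. Call a tensor *small* if, for every $k$, its $C^k$ norm is $O(\lambda^{-\mu})$ uniformly in $x$.

**A chart.** Use the coordinates $y\mapsto x+\lambda Ey$ for $|y|\le6$. The real linear map $E$ is chosen so that $J$ and $\lambda^{-2}\omega$ agree at $y=0$ with the standard structure $J_0$ and the form $i\sum dy_j\wedge d\bar y_j$. For large $\lambda$ we have $\|E^{\pm1}\|<2$, so this ball lies over the given annulus.

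In these coordinates, $\lambda^{-2}g$ differs from a constant metric by a small tensor. Its Christoffel symbols are therefore small. Since $J$ is parallel, $J-J_0$ is small as well.

Thus $|y|^2$ is strictly $J$-psh, the ball $\{|y|<6\}$ is Stein, and (T2) applies with $\phi=|y|^2$. Solve $\bar\partial_Jv_j=\bar\partial_Jy_j$. The right-hand side is small. By (T2) and interior elliptic estimates, $v_j$ is small on $\{|y|\le5\}$. The functions
$$z_j=y_j-v_j+v_j(0)$$
are then holomorphic coordinates centred at $x$. Their image contains $\overline B_4$, and $z-y$ is small.

**A potential.** The real closed $(1,1)$-form $\lambda^{-2}\omega-i\partial\bar\partial|z|^2$ is small on $B_4$. The homotopy formula in the Poincaré lemma writes it as $d\alpha$, with $\alpha$ real and small. Then $\bar\partial\alpha^{0,1}=0$, and as above $\alpha^{0,1}=\bar\partial v$ with $v$ small on $\overline B_2$. With $p=2\operatorname{Im}v$ we obtain
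$$\lambda^{-2}\omega=i\partial\bar\partial(|z|^2+p),\qquad p\text{ small on }\overline B_2 .$$

**Rescaling.** By (1), $\lambda^\gamma\Psi$ is bounded in each $C^k(\overline B_2\times\partial D)$, uniformly in $x$. Fix $\eta>0$, independent of $x$, such that $b=\eta\lambda^\gamma\Psi$ has $C^3$ norm at most $\varepsilon_0$. Put
$$s=\eta^{-1}\lambda^{-\gamma-2},\qquad u=|z|^2+p+\lambda^{-2}U .$$
For large $\lambda$ we have $\|p\|_{C^3}\le\varepsilon_0$, $s\le1$ and $|p|+\lambda^{-2}K\le\frac1{16}$. So Lemma 2 applies. It gives the uniqueness, the smoothness, and
$$\|U\|_{C^k(B_{1/4}\times\overline D)}\le C_k\lambda^{-\gamma}\qquad\text{for all }k .$$
On returning to the coordinates of the end, each spatial derivative contributes a factor $\lambda^{-1}$. This is (2). ∎

## 5. A compact Dirichlet problem

**Proposition 4.** *Suppose that $\omega+i\partial\bar\partial\Psi(\cdot,\tau)\ge c\,\omega$ for $\tau\in\partial D$, where $0<c\le1$. There is $K$ such that, for every large $R$, there is a solution $U_R\in C^{1,1}(\{r\le R\}\times\overline D)$ over $\{r<R\}$ with $|U_R|\le K$.*

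*Proof.* Extend $\Psi$ harmonically in $\tau$. The extension satisfies estimates of the form (2). Its slices are averages of the boundary slices, so they satisfy the same lower bound $c\,\omega$. Hence we can fix $A$ with
$$\Omega_{\Psi+A|\tau|^2}\ge\tfrac{3c}4\Theta\qquad\text{on }X\times\overline D .$$

Fix a smooth convex function $\chi\ge0$ on $\mathbb R$ that vanishes exactly on $(-\infty,0]$ and has $\chi(1)=1$. Put
$$h=\chi(r-R),\qquad\varrho=|\tau|^2+h-1,\qquad M=\{\varrho\le0\}.$$
Then $M$ is compact with smooth boundary, it coincides with $X\times\overline D$ over $\{r\le R\}$, and $0\le h\le1$ on $M$.

Since $|i\partial\bar\partial r|\le C/r$, we have $i\partial\bar\partial h\ge-CR^{-1}\Omega$ on $M$. So for large $R$,
$$\underline U=\Psi+A\varrho\qquad\text{satisfies}\qquad\Omega_{\underline U}\ge\tfrac c2\Theta .$$

For $0<\varepsilon\le1$ let $\nu=\frac c8(h+\varepsilon)$, so that $\nu\le\frac c4$. By (T3), applied to $u=U-|\tau|^2$, there is a smooth $U$ with
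$$\Omega_U>0,\qquad\Omega_U^N=\nu^N\Theta^N\ \text{ on }M,\qquad U=\Psi\ \text{ on }\partial M.\tag{7}$$
We bound $U$ in $C^2(M)$ independently of $\varepsilon$.

**Step 1: barriers.** We claim that, for some $\delta>0$ independent of $R$ and $\varepsilon$,
$$\Psi+A\varrho\le U\le\Psi+\delta h^N\varrho.\tag{8}$$
All three functions agree on $\partial M$. At an interior minimum of $U-\underline U$ we would have $\Omega_U\ge\frac c2\Theta$, contradicting $\nu\le\frac c4$. This proves the lower bound.

Let $\overline U=\Psi+\delta h^N\varrho$, with $\delta\le1$. At an interior maximum of $U-\overline U$ we would have
$$0<\Omega_U\le\Omega_{\overline U}\le C\Theta,\qquad U_{\tau\bar\tau}\le\overline U_{\tau\bar\tau}=\delta h^N .$$
Hadamard's determinant inequality would then give $\nu^N\le C^n\delta h^N$. This is false if $C^n\delta\le(c/8)^N$, so (8) holds.

Thus $|U|\le K:=\sup|\Psi|+A$. Moreover,
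$$U=\Psi+\sigma\varrho,\qquad\text{with }\sigma\text{ smooth and }\delta h^N\le\sigma\le A .$$
This bounds $dU$ on $\partial M$, and hence on $M$ by (T3).

**Step 2: $\Omega_U$ is uniformly positive on $T^{1,0}\partial M$.** Let $Z=(v,t)\in T^{1,0}X\oplus\mathbb C$ be tangent to $\partial M$, that is, $\bar\tau t+\partial h(v)=0$. Regarding $(1,1)$-forms as Hermitian forms, we have
$$\Omega_U(Z,Z)=\Omega_\Psi(Z,Z)+\sigma\,(i\partial\bar\partial\varrho)(Z,Z).$$

Where $r\le R$, we have $t=0$, and this expression is at least $c|Z|^2$.

Where $r>R$, we have $|i\partial\bar\partial\Psi|\le C/R$, because $\Psi_{\tau\bar\tau}=0$ and every other component contains a spatial derivative. Hence
$$\Omega_U(Z,Z)\ge|v|^2+\delta h^N|t|^2-CR^{-1}|Z|^2 .$$
If $h\ge\frac12$, the first two terms control $|Z|^2$. If $h\le\frac12$, then $|\tau|^2\ge\frac12$, so $|t|\le C|v|$ and the first term alone does. For large $R$ we conclude that
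$$\Omega_U\ge c_1\Theta\quad\text{on }T^{1,0}\partial M,\qquad c_1>0\text{ independent of }\varepsilon.\tag{9}$$

**Step 3: second derivatives on $\partial M$.** Given (9), this is the classical argument. We include it to show that $\inf\nu$ plays no role.

Put $\varphi=U-\underline U=(\sigma-A)\varrho\ge0$. Take holomorphic coordinates centred at a boundary point, with $z_N=x+iy$ and with $d\varrho(0)$ a negative multiple of $dx$. Let $\alpha,\alpha'$ denote real coordinates other than $x$. The tangential derivatives $\varphi_{\alpha\alpha'}(0)=(\sigma-A)\varrho_{\alpha\alpha'}(0)$ are bounded.

Let $(a_{j\bar k})$ be the matrix of $\Omega_U$, and put $L=a^{j\bar k}\partial_j\partial_{\bar k}$ and $S=\operatorname{tr}_{\Omega_U}\Theta$. The arithmetic–geometric mean inequality gives $S\ge N/\nu\ge4N/c$. Therefore
$$L\varphi\le N-\tfrac c2S\le-\tfrac c4S .$$
Differentiating the logarithm of (7) gives
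$$|L\varphi_\alpha|+|L\varphi_x|\le C(S+1/\nu)\le CS .$$

Let $Y=\partial_\alpha-\beta\,\partial_x$ with $\beta=\varrho_\alpha/\varrho_x$. This vector field is tangent to $\partial M$, and
$$L(Y\varphi)=O(S)-2\operatorname{Re}\big(a^{j\bar k}\beta_j\varphi_{x\bar k}\big).$$
Now $\partial_x=2\partial_{z_N}+i\partial_y$ and $a^{j\bar k}\varphi_{N\bar k}=\delta_{jN}+O(S)$. Put $Q=a^{j\bar k}\varphi_{yj}\varphi_{y\bar k}\ge0$. By Cauchy–Schwarz and the bounds above,
$$|L(Y\varphi)|\le CS+Q,\qquad L(\varphi_y^2)\ge2Q-CS .$$

On $\partial M$ we have $Y\varphi=0$ and $\varphi_y=O(|z|)$. Consider
$$W_\pm=K_1\varphi+K_2|z|^2-\varphi_y^2\pm Y\varphi$$
on the intersection of $M$ with a fixed small coordinate ball. Choose $K_2$ so large that $W_\pm\ge0$ on the boundary of this set, and then $K_1$ so large that $LW_\pm\le0$. By the maximum principle, $W_\pm\ge0$. Since $W_\pm(0)=0$, we get $\partial_xW_\pm(0)\ge0$. This bounds the mixed derivatives $\varphi_{\alpha x}(0)$.

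All entries of $(a_{j\bar k}(0))$ except $a_{N\bar N}$ are now bounded. The determinant is bounded by (7), and the cofactor of $a_{N\bar N}$ has a positive lower bound by (9). So $a_{N\bar N}(0)$ is bounded, and hence so is $\varphi_{xx}(0)$.

**Step 4: the limit.** By (T3), $\|U\|_{C^2(M)}$ is bounded independently of $\varepsilon$. The bound depends on $\Psi$ only through $c$ and $\|\Psi\|_{C^3(X\times\overline D)}$. As $\varepsilon\to0$, a subsequence converges in $C^1$ to some $U_R\in C^{1,1}(M)$. Over $\{r<R\}$ we have $\nu=c\varepsilon/8\to0$, so $U_R$ is a solution there by (T1). ∎

## 6. Proof of the theorem

Uniqueness follows from Lemma 1(ii).

Suppose first that the boundary forms are positive. Take $K$ and $U_R$ from Proposition 4, and then $l$ from Proposition 3. If $r(x)>l$, all the $U_R$ with $R>2r(x)$ agree on $\{x\}\times\overline D$. Fix a large $R_0>2l$ and define
$$\Phi=U_{R_0}\ \text{ over }\{r<R_0/2\},\qquad \Phi=U_R\ \text{ over }\{l<r<R/2\}\quad(R\ge R_0).$$
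These definitions agree on overlaps, so $\Phi$ is a solution over $X$. It is $C^{1,1}$ over $\{r<R_0/2\}$ by Proposition 4. It satisfies (2) over $\{r>l\}$ by Proposition 3. Together these bounds give (c).

In general, apply this case to $t\Psi$ with $0<t<1$. By Lemma 1(ii), the solutions converge uniformly as $t\to1$. By (T1), the limit is a continuous solution with data $\Psi$. This proves (a).

Finally, comparison with the zero solution gives $|\Phi|\le\sup|\Psi|$. Proposition 3 with $K=\sup|\Psi|$ gives (b). ∎

**Remark.** The constants in the boundary estimates of Section 5 are uniform in $R$; the decay of $\Psi$ only determines how large $R$ must be. The estimates in (T3) are proved by computing at a maximum point, where $M$ enters only through bounds for the curvature and its derivatives. Used in that form, they show that the constant in (c) depends on $\Psi$ only through $c$ and the unweighted norm $\|\Psi\|_{C^4(X\times\partial D)}$.

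## 7. The hypotheses in (c)

These two examples justify the corrections mentioned in Section 1 and are not part of the proof. In both, $X=\mathbb C^n$, $\omega=i\partial\bar\partial|z|^2$ and $u=|z|^2+\Phi$.

**Semipositive data need not give a Lipschitz solution.** Put $x=\log|z|^2$. Choose a smooth function $G(x)$ such that:

- $G=e^x$ for $x\ge2$, and $G'=e^x$ for $x\le-2$;
- $G'=1$ on $[-1,1]$, and $G''>0$ for $|x|>1$.

Let $\kappa\in C_c^\infty(\mathbb R)$ equal $1$ on $[-2,2]$. For small $\eta>0$, the function
$$F=G(x)+\eta\,\kappa(x)\,x\sin\theta$$
is convex and increasing in $x$, hence psh in $z$. The function $\Psi=F-|z|^2$ is smooth and compactly supported.

Let $0<\rho<1$, let $P_\rho$ be the Poisson kernel at $\rho$, and let $a(\theta)$ be smooth, periodic and odd, with $|a|\le1$. There is a holomorphic function $\zeta$ on $D$ with $\operatorname{Re}\zeta=a$ on $\partial D$ and $\zeta(\rho)=0$. Subharmonicity of $u$ along the disc $\tau\mapsto(e^{\zeta(\tau)/2}e_1,\tau)$ gives
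$$u(e_1,\rho)\le G(0)+\eta\int a(\theta)\sin\theta\,P_\rho(\theta)\,d\theta .$$
Let $a\to-\operatorname{sign}\sin\theta$. Since $u(e_1,1)=G(0)$, for $\rho$ near $1$ we obtain
$$u(e_1,\rho)-u(e_1,1)\le-\eta\int|\sin\theta|\,P_\rho\,d\theta\le-c'(1-\rho)\log\frac1{1-\rho}$$
with $c'>0$. So $\Phi$ is not Lipschitz.

**The $C^{1,1}$ norm of $\Psi$ does not control that of $\Phi$.** Let $\Psi=\kappa(z)\beta(\tau)$, where $0\le\kappa\le1$ is a cutoff equal to $1$ on $\overline B_1$, and $\beta$ is smooth with small $C^2$ norm. Let $\tilde\beta$ be the harmonic extension of $\beta$.

Since $|\Phi|\le\sup|\beta|\le\frac12$, we have $\tilde\beta\le u$ on the boundary of $B_1\times D$, and hence inside. Subharmonicity in $\tau$ gives the reverse inequality at $z=0$. So $\Phi(0,\cdot)=\tilde\beta$. But harmonic extension is unbounded from $C^2(\partial D)$ to $C^2(\overline D)$, because the Hilbert transform is unbounded in the supremum norm.
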